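\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Gnp}{G_{n,p}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cut}[1]{\|#1\|_{\square}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Cov}{Cov}

\title{Clique resilience of clique factors in random graphs}
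\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
What fraction of the copies of $K_r$ at a vertex must be destroyed before the random graph $\Gnp$ loses all its $K_r$-factors? Fischer, \v{S}kori\'c, Steger, and Truji\'c conjectured that, above the threshold for such a factor, the answer is $1-(1-1/r)^{r-1}$, as in the complete graph. We settle this conjecture for every $r\ge3$. It is true for $p\gg n^{-2/(r+1)}$ and false for $p\ll n^{-2/(r+1)}$, where the answer is $(1-1/r)^{r-1}$. The latter value is attained already at the moment of the random graph process when every vertex first lies in a copy of $K_r$. We prove a corresponding theorem for every strictly $2$-balanced graph with a cycle. The proof obtains an exact factor from an approximate one by bounding influences of Boolean functions, and constructs no absorbers.
\end{abstract}

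\section{Introduction}

An \emph{$F$-factor} of a graph is a collection of vertex-disjoint copies of $F$ covering every vertex. Throughout, $F$ has $r\ge3$ vertices, and whenever we speak of factors the order $n$ of the host graph is divisible by $r$. By the theorem of Hajnal and Szemer\'edi~\cite{HS}, minimum degree $(1-1/r)n$ forces a $K_r$-factor. In the binomial random graph $\Gnp$, Johansson, Kahn, and Vu~\cite{JKV} located the threshold for a $K_r$-factor at $n^{-2/r}(\log n)^{1/\binom r2}$. It is now known that with high probability (w.h.p.) the random graph process acquires a $K_r$-factor as soon as each vertex lies in a copy of $K_r$ \cite{Kahn22,Rio,Hec,HKMP}; see \cite{BHKMP,BKMP} for other graphs.

It is natural to ask for a theorem which combines the extremal and the probabilistic statement. For Hamilton cycles the right language is local resilience, introduced by Sudakov and Vu~\cite{SV}. Dirac's theorem transfers to random graphs \cite{LS}, even at the hitting time \cite{Mon,NST}. For clique factors this language fails, since very few edge deletions per vertex suffice to remove a given vertex from all triangles \cite{HLS,BLS}. Fischer, \v{S}kori\'c, Steger, and Truji\'c~\cite{FSST} therefore proposed to measure the damage at a vertex in copies of $F$. For factors their definition reads as follows.

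\begin{definition}[$F$-resilience]
For a graph $\Gamma$, let $\res_F(\Gamma)$ be the least $\rho\ge0$ for which $\Gamma$ has a spanning subgraph $G$ with no $F$-factor such that, for every vertex $v$, at least a $(1-\rho)$-fraction of the copies of $F$ in $\Gamma$ containing $v$ lie in $G$.
\end{definition}

Put
\[
\theta_r:=(1-1/r)^{r-1},
\]
and note that $1/\ee<\theta_r\le4/9$. As observed in \cite{FSST}, we have $\res_{K_r}(K_n)=1-\theta_r+o(1)$. The lower bound follows from the Hajnal--Szemer\'edi theorem, and for the upper bound one deletes all edges inside a set of $n/r+1$ vertices. The same value was predicted for random graphs.

\begin{conjecture}[\cite{FSST}]\label{conj}
If $p\gg n^{-2/r}(\log n)^{1/\binom r2}$, then w.h.p.\ $\res_{K_r}(\Gnp)=1-\theta_r+o(1)$.
\end{conjecture}

In \cite{FSST} the case $r=3$, $p\gg n^{-1/2}\log^3n$ is derived from a statement about squares of Hamilton cycles, which we do not use. Allen, B\"ottcher, Ehrenm\"uller, Schnitzer, and Taraz~\cite{ABEST} found $K_r$-factors in subgraphs of $\Gnp$ with large minimum degree and many cliques at every vertex, for $p\gg(\log n/n)^{1/(r-1)}$. Both ranges are far from the threshold. Our main result shows that the resilience in fact takes two different values.

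\begin{theorem}\label{thm:cliques}
Let $r\ge3$ and $\eps>0$, and put $p^\star=((r-1)!\log n)^{1/\binom r2}n^{-2/r}$. Then w.h.p.
\[
\res_{K_r}(\Gnp)=
\begin{cases}
\theta_r+o(1), & \text{if } (1+\eps)p^\star\le p\ll n^{-2/(r+1)},\\
1-\theta_r+o(1), & \text{if } p\gg n^{-2/(r+1)}.
\end{cases}
\]
\end{theorem}

For triangles, the resilience is thus $4/9$ below $n^{-1/2}$ and $5/9$ above it. For $p\le(1-\eps)p^\star$ there is w.h.p.\ no factor at all. The reason for the transition is that below $n^{-2/(r+1)}$ most cliques share no edge with any other clique. They can then be deleted one at a time, which makes constructions from hypergraph theory available. Most of our work goes into showing that nothing better can be done.

The phenomenon is not confined to cliques. Call $F$ \emph{strictly $1$-balanced} if $\frac{e(F')}{v(F')-1}<\frac{e(F)}{r-1}$ for all proper subgraphs $F'$ with $v(F')\ge2$. Call it \emph{strictly $2$-balanced} if it contains a cycle and $\frac{e(F')-1}{v(F')-2}<m_2(F):=\frac{e(F)-1}{r-2}$ for all proper subgraphs $F'$ with $v(F')\ge3$. The second property implies the first, and the first implies that $F$ is $2$-connected. Let
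\[
D=D(p):=\binom{n-1}{r-1}\frac{r!}{\aut(F)}\,p^{e(F)}
\]
be the expected number of copies of $F$ at a vertex of $\Gnp$.

\begin{theorem}\label{thm:general}
Let $F$ be strictly $2$-balanced and let $\eps>0$. The limit $\rho(F):=\lim_n\res_F(K_n)$ exists, and w.h.p.
\[
\res_F(\Gnp)=
\begin{cases}
\theta_r+o(1), & \text{if } D\ge(1+\eps)\log n \text{ and } p\ll n^{-1/m_2(F)},\\
\rho(F)+o(1), & \text{if } p\gg n^{-1/m_2(F)}.
\end{cases}
\]
\end{theorem}

So in the first range the answer depends on $F$ only through its number of vertices. Theorem~\ref{thm:cliques} is the case $F=K_r$. The value $\theta_r$ is moreover reached at the first possible moment.

\begin{theorem}\label{thm:hitting}
Let $F$ be strictly $1$-balanced, and let $\Gamma$ be the first graph in the random graph process in which every vertex lies in a copy of $F$. Then w.h.p.\ $\res_F(\Gamma)=\theta_r+o(1)$.
\end{theorem}

The closest earlier work on the sparse range is that of Ferber and Kwan~\cite{FK}, who transferred Dirac-type theorems for perfect matchings to random hypergraphs. Their absorbing argument needs vertex degrees at least linear in $n$. Below our transition the hypergraph of copies of $F$ has degree $o(n)$, possibly as low as $\log n$, and its edges are not independent.

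We proceed differently, through a deterministic theorem on perfect matchings. Take a random set $S$ of vertices and allow a few of them to stay uncovered. The rest can be covered by standard means. We then withdraw these permissions one by one, and the chance of failing at a step is controlled by the influences of a Boolean function of $S$. This function is not monotone, but it does increase when a whole hyperedge is added to $S$. We show that this is enough for a Russo-type bound on its influences. In the end both $S$ and its complement have perfect matchings.

Several ingredients have antecedents. Trading one kind of pivotal event against another is familiar from percolation \cite{AG}. The quadratic forms in Section~\ref{sec:influence} are relatives of Laplacians of Kikuchi graphs, which Kothari~\cite{Kot} approximated for random hypergraphs. Their reduction to commuting Pauli operators is a device from Hamiltonian complexity \cite{Ber,BBP}. Applying a dense theorem to random sets of bounded size follows \cite{FK,Lang}.

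Section~\ref{sec:tools} collects tools and states the deterministic result, Theorem~\ref{thm:matching}. In Section~\ref{sec:res} we deduce Theorems~\ref{thm:general} and~\ref{thm:hitting} from it. Section~\ref{sec:matching} proves Theorem~\ref{thm:matching} assuming three lemmas, whose proofs occupy Sections~\ref{sec:fractional}--\ref{sec:influence}. Section~\ref{sec:conclusion} lists some open problems.

\section{Tools and preliminaries}\label{sec:tools}

An \emph{$r$-graph} is an $r$-uniform hypergraph. A set of vertices is \emph{matchable} if it is a disjoint union of edges. A \emph{$q$-random} subset contains each element independently with probability $q$. We write $t_+=\max\{t,0\}$, and $h(X)=\sum_{v\in X}h(v)$ for a function $h$ on vertices. The letters $c,C$ denote positive constants which may change from line to line. We freely use the inequalities of Chernoff, Harris, and McDiarmid, the local lemma, and the sparse regularity lemma (see \cite{AS,JLR}).

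\begin{theorem}[Haxell~\cite{Hax}]\label{thm:haxell}
Suppose each edge of an $r$-graph has one vertex in $X$ and $r-1$ vertices in a disjoint set $Y$. If for all non-empty $X'\subseteq X$ and all $Y'\subseteq Y$ with $|Y'|\le(2r-3)|X'|$ some edge meets $X'$ and avoids $Y'$, then some matching covers $X$.
\end{theorem}

\begin{theorem}[Kahn~\cite{Kahn96}]\label{thm:nibble}
Suppose the edges of an $r$-graph carry weights $x_e\ge0$, with total weight at most $1$ at each vertex and uniformly $o(1)$ at each pair of vertices. Then there is a matching of size at least $(1-o(1))\sum_ex_e$.
\end{theorem}

The next result is due to H\`an, Person, and Schacht~\cite{HPS} for $r=3$. In general it follows from the reduction in \cite{AFHRRS} and the recent proofs of Feige's conjecture \cite{FHWYZZ,NW}; see \cite{HLWY} for the exact threshold.

\begin{theorem}\label{thm:dirac}
For $r\ge3$, $\gamma>0$, and large $n$ divisible by $r$, every $n$-vertex $r$-graph with minimum vertex degree at least $(1-\theta_r+\gamma)\binom{n-1}{r-1}$ has a perfect matching.
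\end{theorem}

\begin{theorem}[see \cite{JLR} for (a) and (b), and \cite{KV} for (c)]\label{thm:tails}
Let $(H_i)$ be a list of subgraphs of $K_n$ of bounded size, let $Y$ count the $i$ with $H_i\subseteq\Gnp$, and let $\mu=\E Y$. Let $\bar\Delta=\sum p^{e(H_i\cup H_j)}$, summed over all $(i,j)$, including $i=j$, for which $H_i$ and $H_j$ share an edge.
\begin{enumerate}[(a)]
\item For $0\le t\le\mu$ and $\varphi(x)=(1+x)\log(1+x)-x$,
\[
\Pr[Y\le\mu-t]\le\exp\big(-\varphi(-t/\mu)\mu^2/\bar\Delta\big)\le\exp\big(-t^2/(2\bar\Delta)\big).
\]
\item The probability that $\Gnp$ contains $t$ edge-disjoint $H_i$ is at most $(\ee\mu/t)^t$.
\item Suppose $\sum_{i:\,I\subseteq E(H_i)}p^{e(H_i)-|I|}\le E'$ for every non-empty edge set $I$, and $E\ge\max\{\mu,E'\}$. Then $\Pr[|Y-\mu|>n^\eps\sqrt{EE'}]=n^{-\omega(1)}$ for every fixed $\eps>0$.
\end{enumerate}
\end{theorem}

A pair $(X,Y)$ is \emph{$(\eps,p)$-regular} if the density between any subsets of sizes at least $\eps|X|$ and $\eps|Y|$ is within $\eps p$ of the density of the pair. We take $V(F)=[r]$. A \emph{box} is a product $X_1\times\dots\times X_r$ of vertex sets, and an embedding of $F$ lies in it if it maps each $i$ into $X_i$.

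\begin{theorem}[{Conlon, Gowers, Samotij, Schacht \cite[Theorem 1.6(ii)]{CGSS}}]\label{thm:cgss}
For strictly $2$-balanced $F$ and $\delta,d>0$ there is $\eps>0$ such that, for all $\eta>0$ and $p\gg n^{-1/m_2(F)}$, the following holds w.h.p. Let $X_1,\dots,X_r$ be disjoint sets of size $s\ge\eta n$ and let $m\ge dps^2$. If $G\subseteq\Gnp$ and $(X_i,X_j)$ is $(\eps,p)$-regular in $G$ with exactly $m$ edges for all $ij\in E(F)$, then $G$ has $(1\pm\delta)(m/s^2)^{e(F)}s^r$ embeddings of $F$ in this box.
\end{theorem}

\subsection{Weighted hypergraphs}

Let $|V|=n$. A \emph{weighting} is a map $w\colon\binom Vr\to[0,\infty)$, and its \emph{edges} are the sets of positive weight. For distinct $u,v\in V$ and $X\subseteq V$ put
\[
w(v)=\sum_{e\ni v}w_e,\qquad w(uv)=\sum_{e\ni u,v}w_e,\qquad w[X]=\sum_{\{u,v\}\subseteq X}w(uv),
\]
and set $w(vv)=0$. The constant weighting $1/\binom{n-1}{r-1}$, whose degrees equal $1$, is denoted by $\uu$. For $a\colon\binom Vr\to\R$ define
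\[
\cut a=\max_{h_1,\dots,h_r\colon V\to[-1,1]}\Big|\sum_{(v_1,\dots,v_r)}a_{\{v_1,\dots,v_r\}}h_1(v_1)\cdots h_r(v_r)\Big|,
\]
where the sum is over tuples of distinct vertices. Up to a factor $2^r$ it suffices to test this on boxes. Clearly $\sum_v|a(v)|\le\cut a\le r!\sum_e|a_e|$.

An $r$-graph is \emph{$(M,\zeta)$-locally matchable} if, for every $r$-set $R$, all but a $\zeta$-fraction of the $M$-sets containing $R$ are matchable. By averaging, the same then holds for smaller sets $R$.

\begin{definition}\label{def:good}
A sequence of weightings $w$, with $n\to\infty$, is \emph{good} if there are constants $K\ge1$ and $M\ge2r$, with $r\mid M$, such that:
\begin{enumerate}[label=(W\arabic*),leftmargin=3.2em]
\item\label{W1} $1/K\le w(v)\le K$ for all $v$;
\item\label{W2} $\kappa\log\Delta=o(1)$, where $\kappa=\max w(uv)$ and $\Delta=\max_v|\{u:w(uv)>0\}|$;
\item\label{W3} $w[X]\le K|X|^2/n+o(|X|)$, uniformly over $X\subseteq V$;
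\item\label{W4} there is a weighting $y\le K\uu$ with $\cut{w-y}=o(n)$ such that $J:=\{e:y_e\ge\uu/K\}$ is $(M,M^{-2r})$-locally matchable.
\end{enumerate}
It is \emph{very good} if this holds with $M^{-3r}$ in place of $M^{-2r}$.
\end{definition}

\begin{theorem}\label{thm:matching}
If $w$ is very good, then its edges contain a perfect matching for all large $n$ divisible by $r$.
\end{theorem}

Since the theorem holds for every sequence, it holds uniformly over any family of weightings which share their constants and error terms.

We record three consequences of the definition. First, \ref{W1} and \ref{W2} force $\kappa\to0$ and $\Delta\to\infty$. Second, we may and will assume that
\begin{equation}\label{eq:normal}
y(v)\le w(v)\qquad\text{for all }v.
\end{equation}
Indeed, multiply $y_e$ by $\prod_{v\in e}\min\{1,w(v)/y(v)\}\ge K^{-2r}$ and increase $K$. This removes total weight at most $\sum_v|y(v)-w(v)|=o(n)$. Third, integrating \ref{W3} over level sets shows that every $g\colon V\to[0,\infty)$ supported on $X$ satisfies
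\begin{equation}\label{eq:level}
\sum_{\{u,v\}}w(uv)\min\{g(u),g(v)\}\le\big(C|X|/n+o(1)\big)\sum_vg(v).
\end{equation}
The same is true for $y$, since $y(uv)=O(1/n)$.

The next two lemmas serve to verify \ref{W4}. The first is the dense model theorem, with the proof from \cite{Gow,RTTV}.

\begin{lemma}\label{lem:model}
If $0\le w\le\nu$ and $\cut{\nu-\uu}=o(n)$, then $\cut{w-y}=o(n)$ for some $0\le y\le\uu$.
\end{lemma}
\begin{proof}
Let $\mathcal T$ be the convex hull of the functions on $\binom Vr$ obtained by averaging $\prod h_i(v_i)$ over all orderings, where $|h_i|\le1$. It is closed under negation and products. By the minimax theorem,
\[
\min_y\frac{\cut{w-y}}{r!}=\max_{\phi\in\mathcal T}\big(\langle w,\phi\rangle-\langle\uu,\phi_+\rangle\big)\le\max_{\phi\in\mathcal T}\langle\nu-\uu,\phi_+\rangle.
\]
The right side is $o(n)$, since $t_+$ is a uniform limit of polynomials on $[-1,1]$ and both $\nu$ and $\uu$ have total weight $O(n)$.
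\end{proof}

\begin{lemma}\label{lem:sample}
Let $1/n\ll1/M\ll\gamma,1/r$. Suppose $0\le y\le\uu$ and $y(v)\ge\beta$ for all $v$, and let $R$ be an $r$-set. All but an $M^{-3r}$-fraction of the $M$-sets $Z\supseteq R$ have the following property: for each $v\in Z$, the average of $y_e/\uu$ over $v\in e\subseteq Z$ is at least $\beta-\gamma$.
\end{lemma}
\begin{proof}
Sample the remaining $M-r$ vertices independently; they are w.h.p.\ distinct and outside $R$. Given one member $v$ of $Z$, the average at $v$ has mean at least $\beta-O(1/M)$, and each other vertex affects it by $O(1/M)$. By McDiarmid's inequality the failure probability is at most $M\ee^{-\Omega(M)}+o(1)$.
\end{proof}

\subsection{Copies of \texorpdfstring{$F$}{F} in random graphs}

From here to the end of Section~\ref{sec:res}, $F$ is strictly $1$-balanced and `copy' means copy of $F$. A copy in a graph is \emph{lonely} if it shares no edge with another copy. For a graph $G$, let $w^G_e$ be the number of copies in $G$ with vertex set $e$, divided by $D$.

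Put $\sigma=1/(20e(F))$ and $\Phi=\min\{D,n^{20\sigma}\}$. If $D\ge1$, then for every proper subgraph $F'$ with $v(F')\ge2$, strict balance gives
\begin{equation}\label{eq:ext}
n^{r-v(F')}p^{e(F)-e(F')}=O(Dn^{-20\sigma}).
\end{equation}
The left side is the order of the expected number of extensions of a fixed $F'$ to a copy. Hence for any family of copies or of embeddings we have $\bar\Delta=O(\mu D/\Phi)$ in Theorem~\ref{thm:tails}. For a family of copies with $D\le n^\sigma$ we even have $\bar\Delta=(1+o(1))\mu$.

We distinguish two cases. In the \emph{polynomial case}, $D\ge n^\sigma$ and $\Gamma\sim\Gnp$. In the \emph{sparse case}, $0.99\log n\le D\le n^\sigma$ and $\Gamma$ is any graph with $\Gamma_-\subseteq\Gamma\subseteq\Gamma_+$. Here $\Gamma_\pm\sim G_{n,p_\pm}$ are coupled through uniform edge labels and $p_\pm=(1+o(1))p$. The hitting time in Theorem~\ref{thm:hitting} w.h.p.\ corresponds to $D=(1+o(1))\log n$ (see \cite{Spe,JLR}), so it falls under the sparse case.

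\begin{lemma}\label{lem:random}
In both cases w.h.p.\ the following hold.
\begin{enumerate}[label=(R\arabic*),leftmargin=3em,series=rprops]
\item\label{R1} Every box contains $p^{e(F)}(|X_1|\cdots|X_r|+o(n^r))$ embeddings of $F$ into $\Gamma$. In particular, $\cut{w^\Gamma-\uu}=o(n)$.
\item\label{R2} The weighting $w^\Gamma$ has degrees $O(1)$ and satisfies \ref{W2} and \ref{W3}.
\end{enumerate}
In the polynomial case, w.h.p.\ also:
\begin{enumerate}[resume*=rprops]
\item\label{R3} If for each $v$ a family of copies in $K_n$ containing $v$ is prescribed, then for each $v$ the number of its members in $\Gamma$ is within $o(D)$ of its expectation.
\end{enumerate}
In the sparse case, w.h.p.\ also:
\begin{enumerate}[resume*=rprops]
\item\label{R4} Every pair of vertices lies in $O(1)$ copies, and all but $o(n)$ copies are lonely.
\item\label{R5} For some constant $a>0$, the set $B$ of vertices in fewer than $aD$ copies has size $o(n)$, and no two of its vertices are joined by a chain of at most four successively intersecting copies.
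\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:tails}(a), a given family of embeddings falls $\eps nD$ short of its expectation with probability $\exp(-\Omega(\eps^2n\Phi))$. As $\Phi\to\infty$, a union bound covers all boxes and their complements. The total number of embeddings is concentrated by Chebyshev's inequality, so the lower bound for the complement gives the upper bound for the box. This proves \ref{R1}; in the sparse case we apply it to $\Gamma_\pm$.

\emph{Polynomial case.} By \eqref{eq:ext} we can apply Theorem~\ref{thm:tails}(c) with $E'=O(Dn^{-\sigma})$. This gives \ref{R3}. It also shows that each pair lies in at most $Dn^{-\sigma/2}$ copies, which gives \ref{W2}.

Let $|X|=s$. The expected number of copies with exactly one vertex in $X$ lies between $sD(1-rs/n)$ and $sD$. A shortfall of $sDn^{-\sigma/3}$ has probability $\exp(-\Omega(sn^{\sigma/3}))$, so w.h.p.\ it occurs for no $X$. All vertices lie in $(1+o(1))D$ copies, so at most $sD(rs/n+o(1))$ copies have two or more vertices in $X$. This is \ref{W3}.

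\emph{Sparse case.} It suffices to prove \ref{R2} and \ref{R4} for $\Gamma_+$. By \eqref{eq:ext}, the expected number of copies which are not lonely is $O(nD^2n^{-20\sigma})=o(n)$. If a pair lies in sufficiently many copies, then we can choose $1+1/\sigma$ of them so that none is contained in the union of the earlier ones. By \eqref{eq:ext}, the expected number of such configurations is $O(nD\cdot(n^{-19\sigma})^{1/\sigma})=o(1)$. This proves \ref{R4}.

Consequently any family of copies in $\Gamma_+$ has an edge-disjoint subfamily of proportional size. Theorem~\ref{thm:tails}(b) with $t=\lceil10D\rceil$ shows that every vertex lies in $O(D)$ copies. Hence $\kappa=O(1/D)$ and $\Delta=O(D)$, which gives \ref{W2}.

For $|X|=s$, the expected number of copies with at least two vertices in $X$ is at most $\mu:=rs^2D/n$. Let $t=\lceil sD(\ee^2rs/n+D^{-1/2})\rceil$ and $L=\log(t/(\ee\mu))\ge1$. Then
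\[
\log(\ee n/s)\le L+\log(\ee^2r\sqrt D)=O(L\log D),
\]
while $t\ge s\sqrt D$. So $(\ee\mu/t)^t=\ee^{-tL}\le(\ee n/s)^{-2s}$, and a union bound gives \ref{W3}.

Finally, let $X$ consist of one or two vertices, and apply Theorem~\ref{thm:tails}(a) to the copies meeting $X$. If $a$ is small, the probability that all vertices of $X$ lie in fewer than $aD$ copies of $\Gamma_-$ is at most $\ee^{-0.9|X|D}\le n^{-0.8|X|}$. Thus w.h.p.\ $|B|=o(n)$. By \eqref{eq:ext}, the expected number of chains of at most four copies in $\Gamma_+$ starting at a given vertex is $O(D^4)$. By symmetry, a given pair is joined by such a chain with probability $O(D^4/n)$. The two events are monotone in opposite directions. By Harris's inequality, the expected number of pairs violating \ref{R5} is $O(n^{2-1.6}D^4/n)=o(1)$.
\end{proof}

For $W\colon\binom V2\to[0,1]$, let $y^W_e$ be $\uu$ times the average of $\prod_{uv\in E(F')}W(uv)$ over all copies $F'$ in $K_n$ with vertex set $e$.

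\begin{lemma}\label{lem:counting}
Let $F$ be strictly $2$-balanced and $p\gg n^{-1/m_2(F)}$. Then w.h.p.\ for every $G\subseteq\Gamma\sim\Gnp$ there is a $W$ with $\cut{w^G-y^W}=o(n)$.
\end{lemma}
\begin{proof}
Here $D=\Omega(np)$ and $np\ge n^{1/e(F)}$, so we are in the polynomial case. Fix $\eps\ll\delta\ll1$, and take an $(\eps,p)$-regular equipartition of $G$ into a bounded number $t\ge1/\delta$ of parts. Between distinct parts let $W$ be the density of $G$ divided by $p$, capped at $1$. Inside parts let $W=0$.

Call a box \emph{small} if its sides are subsets of size $s=\lceil\sqrt\eps n/t\rceil$ of distinct, pairwise regular parts. W.h.p.\ $\Gamma$ has density $(1+o(1))p$ between any two disjoint sets of linear size. So any two sides of a small box are $(3\sqrt\eps,p)$-regular both in $G$ and in $\Gamma-G$, with densities $(W\pm2\eps)p$ and $(1-W\pm2\eps)p$.

Colour $E(F)$ red and blue. Count the embeddings in a small box which send red edges to $G$ and blue edges to $\Gamma-G$. We claim that there are at least
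\[
\Big(\prod_{\text{red}}W\prod_{\text{blue}}(1-W)-O(\delta)\Big)p^{e(F)}s^r
\]
of them. This is trivial if some factor is below $\delta$. Otherwise split each relevant bipartite graph at random into pieces with $m=\lceil\delta^2ps^2\rceil$ edges, discarding fewer than $m$ edges. As $ps\to\infty$, Chernoff's inequality shows that the pieces can be taken $(6\sqrt\eps,p)$-regular. Now apply Theorem~\ref{thm:cgss} to each choice of pieces and add up.

Summed over all colourings, these lower bounds account for all but $O(\delta)p^{e(F)}s^r$ of the embeddings into $\Gamma$, by \ref{R1}. So each is tight up to this error, in particular the all-red one. An arbitrary box is a disjoint union of small boxes and of boundedly many other boxes of total size $O(\delta n^r)$, and the latter are controlled by \ref{R1}. Hence $\cut{w^G-y^W}=O(\delta n)$.
\end{proof}

\section{Proof of Theorems \ref{thm:general} and \ref{thm:hitting}}\label{sec:res}

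We begin with the constructions, and then obtain the matching lower bounds from Theorem~\ref{thm:matching}.

\begin{theorem}\label{thm:upper}
The following hold w.h.p.
\begin{enumerate}[(i)]
\item In the sparse case, $\res_F(\Gamma)\le\theta_r+o(1)$.
\item In the polynomial case the same is true if $F$ is strictly $2$-balanced and $p\ll n^{-1/m_2(F)}$.
\item In the polynomial case, $\res_F(\Gamma)\le\res_F(K_n)+o(1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Fix a small $\gamma>0$ and a set $A$ of size $\lfloor(1/r-\gamma)n\rfloor$. By \ref{R1}, at every vertex outside a set $B'$ of size $o(n)$, at most a $((1-1/r+\gamma)^{r-1}+o(1))$-fraction of the copies avoid $A$. Delete one edge from every lonely copy which avoids $A\cup B'$. This destroys no other copy, so no vertex loses more than the stated fraction. By \ref{R4}, at most $|A|+|B'|+o(n)<n/r$ of the remaining copies are pairwise disjoint. Now let $\gamma\to0$.

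(ii) Fix $A$ of size $n/r-1$, and keep only the edges of lonely copies which meet $A$. Every remaining copy is one of these, so there is no $F$-factor. By \ref{R3}, each vertex lies in $(1+o(1))D$ copies of $\Gamma$, of which at least $(1-\theta_r-o(1))D$ meet $A$. It therefore suffices to show that $Y_v=o(D)$ for all $v$, where $Y_v$ counts pairs $(F_1,F_2)$ of distinct copies sharing an edge with $v\in V(F_1)$.

For $F'\subseteq F$ with an edge, the quantity $n^{r-v(F')}p^{e(F)-e(F')}$ is $o(1)$ if $F'=K_2$, is $1$ if $F'=F$, and is $O(n^{-1/e(F)})$ otherwise. Hence $\E Y_v=o(D)$. We check that Theorem~\ref{thm:tails}(c) applies with $E'=O(Dn^{-\sigma})$. Given $I$, choose $F_1$ first and then $F_2$. If $F_1$ contains a vertex of $I$ other than $v$, the two choices contribute $O(D/\Phi)\cdot O(1)$. Otherwise $I\subseteq E(F_2)$, so $F_2\cap(F_1\cup I)$ has at least two edges. It is not all of $F_2$, because $F_2$ is $2$-connected. The contribution is then $O(D)\cdot O(n^{-1/e(F)})$, as required.

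(iii) Intersect $\Gamma$ with a subgraph of $K_n$ attaining $\res_F(K_n)$, and apply \ref{R3}.
\end{proof}

\begin{theorem}\label{thm:lower1}
Let $\gamma>0$. In both cases, w.h.p.\ the following holds. If every vertex of $\Gamma$ lies in a copy, then $\res_F(\Gamma)\ge\theta_r-\gamma$.
\end{theorem}
\begin{proof}
Let $G\subseteq\Gamma$ keep at least a $(1-\theta_r+\gamma)$-fraction of the copies at each vertex. In the sparse case, choose a copy in $G$ at each vertex of the set $B$ from \ref{R5}. These copies are disjoint, and we let $V'$ be the set of vertices they miss. By \ref{R5}, a vertex of $V'$ shares copies with vertices of at most one chosen copy. By \ref{R4}, it loses only $O(1)$ copies when we pass to $V'$. In the polynomial case let $V'=V$.

Let $w$ be the restriction of $w^G$ to $V'$. By \ref{R2}, \ref{R3}, and \ref{R5} it satisfies \ref{W1}--\ref{W3}. Since $|V'|=n-o(n)$, property \ref{R1} and Lemma~\ref{lem:model} give a weighting $y\le\uu$ on $V'$ with $\cut{w-y}=o(n)$. All but $o(n)$ vertices have $w^\Gamma(v)=1+o(1)$ and $y(v)=w(v)+o(1)$, and hence $y(v)\ge1-\theta_r+\gamma-o(1)$. Raise $y$ to $\uu$ on all sets containing an exceptional vertex, which adds weight $o(n)$.

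Now the $r$-graph $\{e:y_e\ge\gamma\uu/4\}$ has minimum degree at least $(1-\theta_r+\gamma/2)\binom{|V'|-1}{r-1}$. By Lemma~\ref{lem:sample} and Theorem~\ref{thm:dirac}, it is $(M,M^{-3r})$-locally matchable for a large multiple $M$ of $r$. Thus $w$ is very good, and Theorem~\ref{thm:matching} completes the $F$-factor of $G$.
\end{proof}

\begin{theorem}\label{thm:lower2}
Let $F$ be strictly $2$-balanced, $\gamma>0$, and $\rho=\limsup_n\res_F(K_n)$. If $p\gg n^{-1/m_2(F)}$, then w.h.p.\ $\res_F(\Gnp)\ge\rho-\gamma$.
\end{theorem}
\begin{proof}
Let $G\subseteq\Gamma\sim\Gnp$ keep at least a $(1-\rho+\gamma)$-fraction of the copies at each vertex. By \ref{R2} and \ref{R3}, the weighting $w^G$ satisfies \ref{W1}--\ref{W3}. Take $W$ from Lemma~\ref{lem:counting}. All but $o(n)$ vertices have $y^W(v)\ge1-\rho+\gamma-o(1)$. Raise $W$ to $1$ on all pairs containing an exceptional vertex, which adds weight $o(n)$ to $y^W$. The bound now holds at every vertex, since replacing a vertex of a copy by an exceptional one does not decrease the product of its weights.

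Let $G_0$ be the graph of pairs with $W\ge\gamma/4$. At each vertex it contains at least a $(1-\rho+\gamma/2)$-fraction of the copies in $K_n$. Choose a large $M$ with $\res_F(K_M)>\rho-\gamma/4$. By Lemma~\ref{lem:sample}, for every $r$-set $R$, all but an $M^{-3r}$-fraction of the $M$-sets containing $R$ have an $F$-factor in $G_0$. Every $r$-set $e$ spanning a copy in $G_0$ has $y^W_e\ge(\gamma/4)^{e(F)}\uu/r!$. So $w^G$ is very good, and Theorem~\ref{thm:matching} applies.
\end{proof}

Taking $p=1$ in Theorem~\ref{thm:lower2} shows that the limit $\rho(F)$ exists. The second part of Theorem~\ref{thm:general} then follows from Theorems~\ref{thm:upper}(iii) and~\ref{thm:lower2}. The first part and Theorem~\ref{thm:hitting} follow from Theorems~\ref{thm:upper}(i), \ref{thm:upper}(ii), and~\ref{thm:lower1}, after passing to subsequences on which one of the two cases holds.

\section{Proof of Theorem \ref{thm:matching}}\label{sec:matching}

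Let $w$ be very good. We first split the vertex set into two fixed parts and a third part, which will be shared between them at random.

\begin{claim}\label{cl:partition}
There is a partition $V=A_1\cup A_2\cup U$ into sets of size at least $n/4$ with the following properties. The restriction of $w$ to each part is good. For each $v\in V$ and each part $P$, the edges $e\ni v$ with $e\setminus\{v\}\subseteq P$ have total weight at least $c_0:=3^{-r}/K$.
\end{claim}
\begin{proof}
Assign the vertices to the parts independently and uniformly. By McDiarmid's inequality, the last property fails at a given $v$ with probability $\ee^{-\Omega(1/\kappa)}=\Delta^{-\omega(1)}$. Each of these events is independent of all but at most $\Delta^2$ others. By the local lemma, none of them occurs with probability at least $(1-\Delta^{-3})^n=\ee^{-o(n)}$.

McDiarmid's inequality also shows that, with probability $1-\ee^{-\Omega(n)}$, all parts have size at least $n/4$ and $J$ is $(M,2M^{-3r})$-locally matchable on each part. Thus some partition has all these properties. The other conditions of Definition~\ref{def:good} are inherited, with a larger $K$.
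\end{proof}

Fix such a partition. We now state the three lemmas. The first is used only in the proofs of the other two.

\begin{lemma}[Fractional Lemma]\label{lem:fractional}
For every good weighting $w$ there is a weighting $x$ with $cw\le x\le Cw$ and $x(v)=1$ for all $v$.
\end{lemma}

\begin{lemma}[Covering Lemma]\label{lem:covering}
Fix $\lambda\in(0,1/2)$ and $A\in\{A_1,A_2\}$. Let $S$ be a $q$-random subset of $U$, and let $O$ be an independent, uniformly random subset of $U$ of size $\lfloor\lambda|U|\rfloor$. Uniformly in $q\in[1/3,2/3]$, w.h.p.\ $A\cup(S\setminus Y)$ is matchable for some $Y\subseteq O$.
\end{lemma}

For a function $f$ on the subsets of a ground set, write
\[
\partial_vf(S)=f(S\cup\{v\})-f(S\setminus\{v\}),\qquad\nabla_ef(S)=f(S\cup e)-f(S\setminus e).
\]
A $\{0,1\}$-valued $f$ is \emph{$w$-increasing} if $\nabla_ef\ge0$ for every edge $e$ of $w$. Let $\E_q$ denote expectation over a $q$-random $S$. The \emph{total influence} of $f$ is $I_q(f)=\sum_v\E_q|\partial_vf|$, and Russo's formula reads $\frac{d}{dq}\E_qf=\sum_v\E_q\partial_vf$.

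An $r$-set $R$ is \emph{sensitive} for $f$ at $S$ if
\[
f((S\setminus R)\cup Y)\ne f((S\setminus R)\cup Y')\quad\text{for some }Y,Y'\subseteq R\text{ with }|Y|\equiv|Y'|\pmod r.
\]
Let $s_q(f)$ be the probability that a uniformly random $R$ is sensitive at a $q$-random $S$.

\begin{lemma}[Influence Lemma]\label{lem:influence}
Let $w$ be a good weighting on $n$ vertices. Uniformly over $q\in[1/3,2/3]$ and all $w$-increasing $f$,
\[
n\,s_q(f)\le C\,\frac{d}{dq}\E_qf+o\big(I_q(f)+1\big).
\]
\end{lemma}

The congruence in the definition of $s_q$ cannot be dropped, since every $\{0,1\}$-valued function of $|S|$ modulo $r$ is $w$-increasing.

\subsection{Deduction of the theorem}

Choose $q$ uniformly from $[1/3,2/3]$, and then a $q$-random $S\subseteq U$. For $A\in\{A_1,A_2\}$, let $\cD$ be the event that $r$ divides $|A\cup S|$. We show that
\begin{equation}\label{eq:goal}
\Pr[\cD\text{ holds and }A\cup S\text{ is not matchable}]=o(1).
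\end{equation}
This suffices. Indeed, $U\setminus S$ has the same distribution as $S$, and with probability $1/r+o(1)$ both $|A_1\cup S|$ and $|A_2\cup(U\setminus S)|$ are divisible by $r$. So for some $S$ both sets are matchable.

Let $\tilde n=|U|$, and let $z_1,\dots,z_{\tilde n}$ be an independent, uniformly random ordering of $U$. Put $O_m=\{z_1,\dots,z_m\}$. Define $f_m(S)=1$ if $A\cup(S\setminus Y)$ is matchable for some $Y\subseteq O_m$, and $f_m(S)=0$ otherwise. Each $f_m$ is increasing for the restriction of $w$ to $U$, and
\[
f_{m+1}(S)=\max\{f_m(S),f_m(S\setminus\{z_{m+1}\})\}.
\]
Let $T$ be the least $m$ with $f_m(S)=1$, or $\infty$ if there is none. Fix $\lambda\in(0,1/2)$ and put $m_0=\lfloor\lambda\tilde n\rfloor$. By the Covering Lemma, w.h.p.\ $T\le m_0$. It remains to bound $\Pr[\cD,\ 0<T\le m_0]$.

\textbf{Step 1: few sets are sensitive.} We have $\partial_vf_m\ge0$ for $v\in O_m$. Therefore, given $q$ and $O_m$,
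\[
\Pr[T=m+1\mid q,O_m]=\frac{q}{\tilde n-m}\sum_{v\in U}\Pr[\partial_vf_m=-1\mid q,O_m].
\]
By Russo's formula, the sum on the right equals $\frac12(I_q(f_m)-\frac d{dq}\E_qf_m)$. The average of $\frac d{dq}\E_qf_m$ over $q$ is at most $3$. Hence $\E I_q(f_m)\le3+6\tilde n\Pr[T=m+1]$. The events $T=m+1$ are disjoint, so $\sum_{m<m_0}\E I_q(f_m)\le9\tilde n$. Averaging the Influence Lemma and summing over $m$ now gives
\begin{equation}\label{eq:fewsens}
\sum_{m<m_0}\E\,s_q(f_m)\le C_1\lambda+o(1),
\end{equation}
where $C_1$ does not depend on $\lambda$.

\textbf{Step 2: a failure produces a sensitive set.} Suppose that $\cD$ holds and $T=m+1\le m_0$. Then $A\cup(S\setminus Y)$ is matchable for some $Y\subseteq O_{m+1}\cap S$ containing $z_{m+1}$. The size of $Y$ is divisible by $r$, so $|O_m\cap S|\ge r-1$.

Put $R=\{z_{m-r+2},\dots,z_{m+1}\}$ and $f=f_{m-r+1}$, and suppose in addition that $R\subseteq S$. Since $f_{m+1}(S)=1$, we have $f(S\setminus Y_1)=1$ for some $Y_1\subseteq R$. Since $f_m(S)=0$, we have $f(S\setminus Y_2)=0$ for all $Y_2\subseteq R\setminus\{z_{m+1}\}$. The sizes of these $Y_2$ cover all residues modulo $r$, so $R$ is sensitive for $f$ at $S$. Given $O_{m-r+1}$, the set $R$ is a uniformly random $r$-subset of $U\setminus O_{m-r+1}$, which contains at least half of $U$. Therefore
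\begin{equation}\label{eq:window}
\Pr[\cD,\ T=m+1,\ R\subseteq S]\le C\,\E\,s_q(f_{m-r+1}).
\end{equation}

The event that $\cD$ holds and $T=m+1$ depends only on $S$, the set $O_m$, and $z_{m+1}$. Given these, it implies that $R\subseteq S$ with probability $\binom{|O_m\cap S|}{r-1}/\binom m{r-1}>0$. Fix a large integer $m_1$. If $m\le m_1$ or $|O_m\cap S|\ge m/4$, this probability is bounded below by a positive constant depending only on $r$ and $m_1$. Moreover, $\Pr[|O_m\cap S|<m/4]\le\ee^{-cm}$. Together with \eqref{eq:fewsens} and \eqref{eq:window}, this yields
\[
\Pr[\cD,\ 0<T\le m_0]\le C(m_1)\big(C_1\lambda+o(1)\big)+\sum_{m>m_1}\ee^{-cm}.
\]
Choosing first $m_1$ large and then $\lambda$ small makes the right side arbitrarily small. This proves \eqref{eq:goal} and Theorem~\ref{thm:matching}.\qed

\section{Proof of the Fractional Lemma}\label{sec:fractional}

We show that every $h\colon V\to\R$ satisfies
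\begin{equation}\label{eq:dual}
h(V)+\frac{\|h\|_1}{7M}\le C\sum_ew_e\,h(e)_+.
\end{equation}
The right side is the maximum of $\sum_vh(v)x'(v)$ over $0\le x'\le Cw$. For $c=1/(7MK)$, the left side is at least $\sum_vh(v)(1-cw(v))$. By the separation theorem, some such $x'$ then has $x'(v)=1-cw(v)$ for all $v$, and $x=x'+cw$ is as required. To prove \eqref{eq:dual}, we may assume that $\|h\|_1=n$. Put $\bar h=h(V)/n$.

\textbf{Step 1: the inequality for $y$.} Let $Z$ be a random $M$-set. Then $\E h(Z)=M\bar h$, so $\E|h(Z)|\ge|\bar h|$. Comparing two random $M$-sets which differ in one vertex gives, for random $u\ne v$,
\[
2\,\E|h(Z)|\ge\E|h(u)-h(v)|\ge\E|h(u)-\bar h|\ge1-|\bar h|.
\]
Thus $\E|h(Z)|\ge1/3$, and $\E h(Z)_+\ge M\bar h/2+1/6$. By local matchability at each vertex, the sets $Z$ which are not matchable in $J$ contribute at most $M\cdot M^{-2r}\le1/12$ to this expectation. For the others, $h(Z)_+\le\sum_{e\in J,\,e\subseteq Z}h(e)_+$. Hence
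\[
h(V)+\frac n{6M}\le C\sum_ey_e\,h(e)_+.
\]

\textbf{Step 2: passing to $w$.} It remains to show that $\sum_e(w_e-y_e)h(e)_+\ge-o(n)$. Fix a large $t$. Let $h'$ be $h$ truncated to $[-t,t]$, let $g=(h-t)_+$, and write
\[
h(e)_+=h'(e)_++g(e)+\xi(e).
\]
Let $X=\{v:|h(v)|>t/r\}$, so that $|X|\le rn/t$. One checks directly that $\xi(e)=0$ if $|e\cap X|\le1$. Since $\xi(e)$ is $3$-Lipschitz in each value of $h$, it follows that $|\xi(e)|$ is at most $3r$ times the second largest value of $|h|$ on $e$. So \eqref{eq:level} gives
\[
\sum_e(w_e+y_e)|\xi(e)|\le(C/t+o(1))n.
\]
Approximating the positive part by polynomials on $[-rt,rt]$ and using $\cut{w-y}=o(n)$, we get $\sum_e(w_e-y_e)h'(e)_+=o(n)$. Finally, $\sum_e(w_e-y_e)g(e)=\sum_v(w(v)-y(v))g(v)\ge0$ by \eqref{eq:normal}. As $t$ is arbitrary, the proof is complete.\qed

\section{Proof of the Covering Lemma}\label{sec:covering}

We first show that small sets can be covered.

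\begin{claim}\label{cl:small}
Let $c>0$ be fixed and let $Z\subseteq V$ have size $o(n)$. Suppose each $v\in Z$ has a family $\cL_v$ of edges containing it, of total weight at least $c$. Then $Z$ is covered by a matching of at most $|Z|$ edges from these families.
\end{claim}
\begin{proof}
By \ref{W3}, every non-empty $Z'\subseteq Z$ has a vertex $v$ with $\sum_{u\in Z'}w(uv)\le c/2$. So we can order $Z$ in such a way that each $\cL_v$ retains weight at least $c/2$ after we discard its edges containing an earlier vertex.

Let $\varnothing\ne Z'\subseteq Z$ and $|B|\le2r|Z'|$. The pairs $(v,e)$ with $v\in Z'$ and $e\in\cL_v$ have total weight at least $c|Z'|/2$. Those for which $e\setminus\{v\}$ meets $B$ have weight at most $2w[Z'\cup B]=o(|Z'|)$. Applying Theorem~\ref{thm:haxell} with a disjoint copy of $Z$ as $X$, we obtain edges $e_v\in\cL_v$ such that the sets $e_v\setminus\{v\}$ are pairwise disjoint.

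Go through $Z$ in order, and select $e_v$ whenever $v$ is not yet covered. If $u$ precedes $v$ and both edges are selected, then $v\notin e_u$ and $u\notin e_v$. So the selected edges form a matching.
\end{proof}

We may couple $O$ with a $(\lambda/2)$-random set $O'\subseteq U$ so that w.h.p.\ $O'\subseteq O$. Put $Q=S\cap O'$ and $S'=S\setminus O'$. It suffices to find a matching inside $A\cup S$ which covers $A\cup S'$.

Let $B$ be the set of $v\in V$ for which the edges $e\ni v$ with $e\setminus\{v\}\subseteq Q$ have total weight less than $\frac12c_0(\lambda/6)^{r-1}$. By Claim~\ref{cl:partition}, \ref{W2}, and McDiarmid's inequality, each vertex lies in $B$ with probability $o(1)$. Thus w.h.p.\ $|B|=o(n)$. Use Claim~\ref{cl:small} to cover $B\cap(A\cup S')$ by a matching $\mathcal M_1$ of size $o(n)$, where $\cL_v$ consists of the edges $e\ni v$ with $e\setminus\{v\}\subseteq A$.

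By the Fractional Lemma and Theorem~\ref{thm:nibble}, some matching in $A$ misses only $o(n)$ of its vertices. The same holds w.h.p.\ for $S'$, which is $q'$-random for $q'=q(1-\lambda/2)$. To see this, take $x$ from the Fractional Lemma for $U$, and give the edges inside $S'$ the weights $x_e/(q')^{r-1}$. Given that $v\in S'$, its degree has mean $1$ and variance $o(1)$. So w.h.p.\ the total deviation of the degrees from $1$ is $o(n)$. After removing weight $o(n)$ we can apply Theorem~\ref{thm:nibble}.

Add to $\mathcal M_1$ those edges of these two matchings which are disjoint from it. The resulting matching lies in $A\cup S'$ and misses a set $Z$ of $o(n)$ of its vertices, none of them in $B$. Finally, apply Claim~\ref{cl:small} to $Z$, where $\cL_v$ consists of the edges $e\ni v$ with $e\setminus\{v\}\subseteq Q$.\qed

\section{Proof of the Influence Lemma}\label{sec:influence}

Let $w$ be a good weighting on $V$, with $y$ and $J$ as in \ref{W4} and $x$ as in the Fractional Lemma. Expectations, norms, and adjoints refer to the $q$-random set $S$, and we write $I=I_q(f)=\sum_v\|\partial_vf\|^2$. For $a\colon\binom Vr\to\R$ put
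\[
\cE_a=\sum_ea_e\|\nabla_ef\|^2.
\]
Clearly $\cE_w\le C\cE_x$. The lemma therefore follows from the next three claims, which we prove in turn.

\begin{claim}\label{cl:dense}
$n\,s_q(f)\le C\cE_y+o(1)$.
\end{claim}
\begin{claim}\label{cl:compare}
$\cE_y\le\cE_w+o(I)$.
\end{claim}
\begin{claim}\label{cl:russo}
$\cE_x\le\frac d{dq}\E_qf+o(I+1)$.
\end{claim}

\subsection{Proof of Claim \ref{cl:dense}}

If $R$ is sensitive at $S$, then $f(S_0\cup Y)\ne f(S_0\cup Y')$ for some disjoint $Y,Y'\subseteq R$ and some $S_0$ which avoids $Y\cup Y'$ and agrees with $S$ outside $R$. We may assume that either $|Y|=|Y'|\ge1$, or $Y=\varnothing$ and $Y'=R$.

Call a set $Z\subseteq V\setminus R$ of size $M-|Y'|$ \emph{useful} if both $Y\cup Z$ and $Y'\cup Z$ are matchable in $J$. A positive constant fraction of all such $Z$ are useful. If $|Y|=|Y'|$, this is immediate from local matchability. In the other case, every matchable $M$-set contains a matchable $(M-r)$-set. So at least a $\frac12M^{-r}$-fraction of the $(M-r)$-sets are matchable, whereas $R\cup Z$ fails to be matchable for at most an $M^{-2r}$-fraction. By McDiarmid's inequality, with probability $1-\ee^{-\Omega(n)}$ the set $S$ is such that, for all $R,Y,Y'$, a positive constant fraction of the sets $Z$ are useful and disjoint from $S$.

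For such a $Z$, the set $S_0\cup Y\cup Y'\cup Z$ is obtained from each of $S_0\cup Y$ and $S_0\cup Y'$ by adding disjoint edges of $J$. The value of $f$ changes at one of these additions. Thus $\nabla_ef(S')\ne0$ for some $e\in J$ inside $R\cup Z$ and some $S'$ which agrees with $S$ outside $R\cup Z$. For fixed $R$, $Z$, and $e$, this event has probability at most $3^{M+r}\|\nabla_ef\|^2$. Averaging over $R$ and $Z$, for each of the boundedly many sizes of $Z$, gives
\[
s_q(f)\le Cn^{-r}\sum_{e\in J}\|\nabla_ef\|^2+\ee^{-\Omega(n)}\le C\cE_y/n+\ee^{-\Omega(n)}.
\]
This proves the claim.\qed

\subsection{Proof of Claim \ref{cl:compare}}

Put $a=w-y$. We show that $\cE_a=\sum_va(v)\|\partial_vf\|^2+o(I)$, which suffices by \eqref{eq:normal}.

\textbf{Step 1: a matrix bound.} For $h_3,\dots,h_r\colon V\to[-1,1]$, let $N$ be the symmetric matrix with zero diagonal and entries
\begin{equation}\label{eq:matrix}
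N_{uv}=\sum_{(v_3,\dots,v_r)}a_{\{u,v,v_3,\dots,v_r\}}h_3(v_3)\cdots h_r(v_r).
\end{equation}
We claim that its operator norm is uniformly $o(1)$. This is in the spirit of the converse to the expander mixing lemma \cite{BL}.

We have $|N_{uv}|\le C(w(uv)+y(uv))$, so the absolute row sums of $N$ are $O(1)$. Also $\|Nb\|_1\le\cut a\|b\|_\infty$ for every vector $b$. Fix a large $t$, and write a real unit vector as $b=b'+b''$, where $b'$ consists of the entries of absolute value greater than $t/\sqrt n$. Then
\[
\|Nb''\|_2^2\le\|Nb''\|_1\|Nb''\|_\infty\le Ct^2\cut a/n=o(1).
\]
The support of $b'$ has size at most $n/t^2$. By the Cauchy--Schwarz inequality and \eqref{eq:level},
\[
|b'^{\top}Nb'|^2\le\sum_{u,v}|N_{uv}|\max\{b_u'^2,b_v'^2\}\cdot\sum_{u,v}|N_{uv}|\min\{b_u'^2,b_v'^2\}\le C/t^2+o(1).
\]
As $t$ is arbitrary, the bound follows.

\textbf{Step 2: expanding the form.} The operators $\mathrm{Id}$, $\partial$, $\partial^*$, $\partial^*\partial$ form a basis of the operators on functions of one coordinate. Expand $\nabla_e^*\nabla_e$ in tensor products of these over the $r$ coordinates of $e$. The coefficients are invariant under permuting the coordinates, and they are bounded for $q\in[1/3,2/3]$.

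The operator $\nabla_e^*\nabla_e$ annihilates constants. The products involving only $\mathrm{Id}$ and $\partial^*$ map the constant $1$ to linearly independent functions, and all other products annihilate it. So the former have coefficient zero. By taking adjoints, so do the products involving only $\mathrm{Id}$ and $\partial$. Every remaining term is therefore either $\partial_v^*\partial_v$ for one $v\in e$, or has the form
\[
B_{v_1}^*\,P^{(3)}_{v_3}\cdots P^{(r)}_{v_r}\,B'_{v_2},
\]
where $e=\{v_1,\dots,v_r\}$, both $B$ and $B'$ belong to $\{\partial,\partial^*\partial\}$, and the $P^{(i)}$ are basis operators.

For a function depending only on the coordinate $v$, the quadratic form of every term except $\partial_v^*\partial_v$ vanishes. Hence $\partial_v^*\partial_v$ has coefficient $1$, and these terms contribute $\sum_va(v)\|\partial_vf\|^2$ to $\cE_a$. The rest of $\cE_a$ is a bounded linear combination of sums
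\begin{equation}\label{eq:cross}
\sum_{(v_1,\dots,v_r)}a_{\{v_1,\dots,v_r\}}\big\langle B_{v_1}f,\;P^{(3)}_{v_3}\cdots P^{(r)}_{v_r}B'_{v_2}f\big\rangle.
\end{equation}
By expanding each $P^{(i)}$ in the Pauli basis, we may assume that it is Hermitian with eigenvalues in $\{-1,1\}$.

\textbf{Step 3: making the operators commute.} Colour $V$ uniformly at random with $r$ colours, and restrict \eqref{eq:cross} to tuples in which each $v_i$ has colour $i$. The expectation of the restricted sum is $r^{-r}$ times \eqref{eq:cross}, so it suffices to bound it for a fixed colouring.

The operators $P^{(i)}_v$, for $i\ge3$ and $v$ of colour $i$, act on distinct coordinates. They therefore have a common orthonormal eigenbasis $\{\psi\}$. Let $h_i^\psi(v)$ be the corresponding eigenvalue, and put $h_i^\psi(v)=0$ if $v$ has another colour. With $N^\psi$ defined by \eqref{eq:matrix}, the restricted sum equals
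\[
\sum_\psi\sum_{u,v}N^\psi_{uv}\langle B_uf,\psi\rangle\langle\psi,B'_vf\rangle,
\]
where $u$ has colour $1$ and $v$ has colour $2$. By Step~1, the Cauchy--Schwarz inequality, and Parseval's identity, its absolute value is at most
\[
o(1)\Big(\sum_u\|B_uf\|^2\Big)^{1/2}\Big(\sum_v\|B'_vf\|^2\Big)^{1/2}.
\]
This is $o(I)$, because $\|B_uf\|\le3\|\partial_uf\|$ and likewise for $B'$.\qed

\subsection{Proof of Claim \ref{cl:russo}}

This is the only place where we use that $f$ is $w$-increasing. For every edge $e$ of $x$, the function $\nabla_ef$ takes values in $\{0,1\}$, and so $\cE_x=\sum_ex_e\E\nabla_ef$.

Fix an ordering of $V$. Adding the vertices of $e$ one at a time gives $\E\nabla_ef=\sum_{v\in e}\E[\pi_{e,v}\,\partial_vf]$, where
\[
\pi_{e,v}(S)=\prod_{u\in e,\,u<v}\frac{\mathbf 1[u\in S]}q\prod_{u\in e,\,u>v}\frac{\mathbf 1[u\notin S]}{1-q}.
\]
Put $\phi_v=\sum_{e\ni v}x_e\pi_{e,v}-1$. Since $x(v)=1$, we have $\E\phi_v=0$. Moreover, $\phi_v$ does not depend on the coordinate $v$, and
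\begin{equation}\label{eq:phi}
|\phi_v|\le3^r,\qquad|\partial_u\phi_v|\le3^rx(uv).
\end{equation}
By Russo's formula,
\[
\cE_x=\frac d{dq}\E_qf+\sum_v\E[\phi_v\,\partial_vf].
\]
Let $g_v=|\partial_vf|\in\{0,1\}$. By the Cauchy--Schwarz inequality, the last sum is at most $(I\sum_v\E[g_v\phi_v^2])^{1/2}$. So it is enough to prove
\begin{equation}\label{eq:target}
\sum_v\E[g_v\phi_v^2]=o(I+1).
\end{equation}

Exposing the coordinates in order, write $\phi_v=\sum_u(\mathbf 1[u\in S]-q)d_u$. Here $d_u$ depends only on earlier coordinates, and $|d_u|\le3^rx(uv)$. For any function $G$ this yields
\begin{equation}\label{eq:cov}
\E[G\phi_v]=q(1-q)\sum_u\E[d_u\,\partial_uG]\le C\sum_ux(uv)\,\E|\partial_uG|.
\end{equation}

We apply this to $G=g_v\phi_v$. Let $u\ne v$, and consider the two sets $S\cup\{u\}$ and $S\setminus\{u\}$. If $g_v=1$ at both, then $|\partial_uG(S)|\le3^rx(uv)$. Suppose that $g_v=1$ at exactly one of them, say $S'$. Then $|\partial_uG(S)|=|\phi_v(S')|$. Furthermore $g_u=1$ at $S'\cup\{v\}$ or at $S'\setminus\{v\}$, since otherwise changing $u$ would not change $\partial_vf$. At that set we have $g_u=g_v=1$, and $\phi_v$ has the value $\phi_v(S')$. It follows that
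\[
\E|\partial_uG|\le Cx(uv)\,\E g_v+C\,\E[g_ug_v|\phi_v|].
\]
Let $P=P(S)=\{v:g_v(S)=1\}$, so that $\E|P|=I$. We have $\sum_ux(uv)^2=o(1)$ by \ref{W2}. Summing \eqref{eq:cov} over $v$ therefore gives
\begin{equation}\label{eq:last}
\sum_v\E[g_v\phi_v^2]\le o(I)+C\,\E\sum_{u,v\in P}x(uv)|\phi_v|\le o(I)+C\,\E\min\{x[P],\Sigma\},
\end{equation}
where $\Sigma=\sum_v|\phi_v|$.

By \eqref{eq:phi}, each $\phi_v$ has variance $o(1)$, so $\E\Sigma=o(n)$. Changing one coordinate changes $\Sigma$ by $O(1)$. By McDiarmid's inequality, there is a positive $\eta=o(1)$ with $\Pr[\Sigma>\eta^2n]\le n^{-2}$. This event contributes $O(1/n)$ to \eqref{eq:last}. Outside it there are two possibilities. If $|P|\le\eta n$, then $x[P]=o(|P|)$ by \ref{W3}. If $|P|>\eta n$, then $\Sigma\le\eta|P|$. In both cases the minimum in \eqref{eq:last} is $o(|P|)$. This proves \eqref{eq:target}, and with it the claim and the Influence Lemma.\qed

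\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:cliques} says that the cliques of a random graph are as resilient as the edges of a complete hypergraph while they are mostly edge-disjoint, and as resilient as the cliques of a complete graph once a typical edge lies in many of them. It leaves open the window $p=cn^{-2/(r+1)}$ with $c$ constant. There the resilience lies between $\theta_r-o(1)$ and $1-\theta_r+o(1)$, by Theorems~\ref{thm:upper}(iii) and~\ref{thm:lower1}. We do not know whether it converges for each $c$, or whether it reaches $1-\theta_r$ at a finite value of $c$.

If $F$ is strictly $1$-balanced but not strictly $2$-balanced, then the lower bound $\theta_r-o(1)$ still holds at all densities above the threshold, and it is tight for $D\le n^\sigma$. At higher densities different subgraphs of $F$ become abundant at different times. It would be interesting to know whether this produces several transitions.

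Finally, our argument gives no efficient way to find the factor, and we do not know whether there is one at the hitting time.

\end{document}
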